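\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Counterexample}[Thm]{Counterexample}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Eta}{\mathrm{H}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Joint completeness follows by dominated convergence]
{Joint completeness of partially complete sufficient statistics
follows by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kagan, Malinovsky, and Mattner (2015) showed that partially complete
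sufficient statistics are jointly complete. One of their two proofs
rests on the uniqueness theorem for measures, the other on the theory
of optimal unbiased estimation. It is shown here that neither is
needed: the theorem, in its full generality, follows in a few lines
from the definitions and dominated convergence.

The relation to the earlier proofs, from which the ingredients are
taken, is discussed, and a counterexample rules out two further
shortcuts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, main result, and discussion}\label{Sec:1}

The purpose of this note is to prove Theorem~\ref{Thm:main} below, the
main result of Kagan, Malinovsky, and Mattner (2015), with dominated
convergence as the only tool beyond the definitions. The proof, given
in Section~\ref{Sec:2}, checks that the events on which every unbiased
estimator of zero remains an unbiased estimator of zero form a
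$\sigma$-algebra, and then considers the event where the estimator is
positive. The paper just named is cited as KMM, with the numbering of
its arXiv version.

We first fix the terminology. A \emph{model} $\cP$ is a set of
probability measures on a measurable space $(\cX,\cA)$, and its subsets
are its \emph{submodels}. We write $Ph$ for $\int h\,\mathrm{d}P$, and
$\cL^1(\cP)$ for the space of measurable functions $h:\cX\to\R$
integrable under all $P\in\cP$. The \emph{unbiased estimators of zero}
form the vector space
\[
  \cE_0 \;:=\; \{h\in\cL^1(\cP) : Ph=0 \text{ for all } P\in\cP\}.
\]
A sub-$\sigma$-algebra $\cD$ of $\cA$ is \emph{complete} for $\cP$ if
all $\cD$-measurable members of $\cE_0$ vanish almost surely under each
$P\in\cP$. It is \emph{sufficient} for $\cP$ if each $h\in\cL^1(\cP)$
has a \emph{common conditional expectation} given $\cD$, that is, a
$\cD$-measurable $g\in\cL^1(\cP)$ with
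\begin{equation}\label{Eq:suff}
  P\1_Ag \;=\; P\1_Ah \qquad\text{for } A\in\cD \text{ and } P\in\cP.
\end{equation}
This is the form in which KMM use sufficiency. As is well known, it is
enough to require it for indicators $h$.\footnote{Write $h\ge0$ as
$\sum_n a_n\1_{A_n}$ with $a_n\ge0$, and choose $[0,1]$-valued common
conditional expectations $g_n$ of the $\1_{A_n}$. By monotone
convergence, $g:=\sum_n a_ng_n$ satisfies \eqref{Eq:suff}. So $g$ is
almost surely finite under each $P$, and may be set to $0$ where it is
infinite. For general $h$, treat $h^+$ and $h^-$ separately.}

\begin{Thm}[Kagan, Malinovsky, Mattner]\label{Thm:main}
Let $(\cC_i:i\in I)$ be any family of sub-$\sigma$-algebras of $\cA$.
Suppose that, for every $i\in I$, the model $\cP$ is a union of
submodels $\cP_{i,\eta}$, $\eta\in\Eta_i$, for each of which $\cC_i$ is
complete and sufficient. Then
$\cC:=\sigma\bigl(\bigcup_{i\in I}\cC_i\bigr)$ is complete for $\cP$.
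\end{Thm}

No assumption is made on the cardinalities of $I$ and the $\Eta_i$, on
the sample space, or on domination of the model. The only earlier
proofs known to me are the two in KMM.

Their first proof (KMM, Section~2) extends the argument of Landers and
Rogge (1976) for product models. It fixes a $\cC$-measurable
$h\in\cE_0$, shows that $\1_Ah\in\cE_0$ for $A\in\cC_i$, and iterates
this to reach all finite intersections of such events. These
intersections form a $\cap$-stable generator of $\cC$. The last step is
the uniqueness theorem for measures, applied to $h^+P$ and $h^-P$, and
thus Dynkin's $\pi$-$\lambda$ theorem or a substitute for it.

Their second proof (KMM, Section~3) works with the $\sigma$-algebra
$\cO$ of the optimal unbiased estimators. It gets $\cC_i\subseteq\cO$
from S\"atze 2, 4, and 5 of Schmetterer and Strasser (1974), which
connect $\cO$ with optimality under convex loss and with complete
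sufficiency, and from an observation of Bondesson (1983) on optimality
in submodels.

The proof below takes one step from each of these. The class $\cO$, and
the fact that it is a complete $\sigma$-algebra, are known from Bahadur
(1957) and Schmetterer and Strasser (1974), see KMM, Theorem~3.2(a,c).
The underlying idea of multiplying an estimator of zero repeatedly is
credited by KMM to Rao (1952). It also appears in Pinelis (2015) for
finite sample spaces, and in Kagan and Malinovsky (2015, Theorem~1),
where it is combined with a density argument in $L^2$. The conditioning
step is the classical one of Lehmann and Scheff\'e (1950), exactly as at
the start of KMM's first proof. None of these results is assumed here.

What is added is the observation that this conditioning step already
yields $\cC_i\subseteq\cO$, and that this makes the main tool of each
earlier proof superfluous. Optimality, loss functions, and the
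$\sigma$-algebras $\cO$ of the submodels never occur. Nor is any
generator constructed, or Dynkin's theorem used or reproved. That
theorem is needed when a class of events is not known to be stable
under intersections, as happens if $h$ is fixed at the outset, see
Counterexample~\ref{CounterEx}(a). With $h$ left free, stability under
intersections says only that a composition of two self-maps of $\cE_0$
is again one. KMM's first proof being short already, the saving lies
less in printed length than in what has to be proved beforehand.

The additional information carried by the second proof of KMM is not
lost. Although $\cC$ need not be sufficient (KMM, Counterexample~5.5),
it satisfies the conclusions of the theorems of Lehmann and Scheff\'e
(1950) and Basu (1955). This is implicit in Section~3 of KMM, and here
it comes after Theorem~\ref{Thm:main} rather than before it.

\begin{Cor}\label{Cor}
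Under the assumptions of Theorem~\ref{Thm:main}, the following holds
for every $P\in\cP$.

\smallskip\noindent{\rm\textbf{(a)}}
If $f\in\cL^1(\cP)$ is $\cC$-measurable and $\tilde f-f\in\cE_0$, then
$P\,\varphi\circ f\le P\,\varphi\circ\tilde f$ for all convex
$\varphi:\R\to\R$.

\smallskip\noindent{\rm\textbf{(b)}}
If $B\in\cA$ has the same probability under all members of $\cP$, then
$B$ is independent of $\cC$ under $P$.
\end{Cor}

\section{Proofs: Theorem~\ref{Thm:main} from the definitions,
Corollary~\ref{Cor}}\label{Sec:2}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $\cO:=\{A\in\cA : \1_Ah\in\cE_0\text{ for all }h\in\cE_0\}$. This is
a $\sigma$-algebra: it contains $\cX$, and for $A,A_1,A_2,\ldots\in\cO$
and $h\in\cE_0$, the functions
\[
  \1_{\cX\setminus A}\,h \,=\, h-\1_Ah
  \qquad\text{and}\qquad
  \1_{\bigcap_n A_n}h \,=\, \lim_{n\to\infty}\1_{A_n}(\cdots(\1_{A_1}h))
\]
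lie in $\cE_0$, by linearity and by convergence dominated by $|h|$.

Let $A\in\cC_i$, $h\in\cE_0$, and $P\in\cP$, say $P\in\cP_{i,\eta}$. In
this submodel, $h$ has a common conditional expectation $g$ given
$\cC_i$, whose expectations there are those of $h$, hence zero. So $g=0$
$P$-a.s.\ by completeness, and $P\1_Ah=P\1_Ag=0$. Thus $\cO$ contains
each $\cC_i$, and hence $\cC$.

If now $h\in\cE_0$ is $\cC$-measurable, then $\{h>0\}\in\cO$, and so
$|h|=2\cdot\1_{\{h>0\}}h-h\in\cE_0$. That is, $h=0$ $P$-a.s.\ for all
$P\in\cP$.
\end{proof}

The same proof gives the versions of Theorem~\ref{Thm:main} for bounded
completeness and for $p$-completeness with $1<p<\infty$, which KMM
mention. One keeps in $\cE_0$ only the bounded functions, or only those
in $\bigcap_{P\in\cP}\cL^p(P)$. Then $g$ can be chosen bounded by
truncation, or is $p$-integrable in the submodel by Jensen's inequality.

\begin{proof}[Proof of Corollary~\ref{Cor}]
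By the inclusion $\cC\subseteq\cO$ just proved, $P\1_Ah=0$ for $A\in\cC$
and $h\in\cE_0$.

(a) With $h:=\tilde f-f$, this says that $f$ is a conditional
expectation of $\tilde f$ given $\cC$ under $P$. The conditional Jensen
inequality yields the claim.

(b) With $h:=\1_B-P(B)$, it says that $P(A\cap B)=P(A)P(B)$ for
$A\in\cC$.
\end{proof}

\section{A counterexample}\label{Sec:3}

The definition of $\cO$ requires $P\1_Ah=0$ for all $h\in\cE_0$ and all
$P\in\cP$, although the conclusion of Theorem~\ref{Thm:main} concerns
one $h$ and one $P$ at a time. The proof cannot be shortened by fixing
either of them in advance.

\begin{Counterexample}\label{CounterEx}
Under the assumptions of Theorem~\ref{Thm:main}, each of the following
classes may fail to be stable under intersections:

\smallskip\noindent{\rm\textbf{(a)}}
$\{A\in\cA : P\1_Ah_0=0\text{ for all }P\in\cP\}$, for a fixed
$h_0\in\cE_0$;

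\smallskip\noindent{\rm\textbf{(b)}}
$\{A\in\cA : P_0\1_Ah=0\text{ for all }h\in\cE_0\}$, for a fixed
$P_0\in\cP$.
\end{Counterexample}

\begin{proof}
Every model satisfies the assumptions with $\cC_i:=\{\emptyset,\cX\}$
and with its singletons as submodels. Let $\cX:=\{1,2,3,4\}$ and
$\cA:=2^{\cX}$, let $P_0$ be uniform, and let $h_0(x):=(-1)^x$.

For (a), take $\cP:=\{P_0\}$. For (b), take all laws $P$ with $Ph_0=0$.
These include $\frac12(\delta_x+\delta_y)$ for $x$ odd and $y$ even, so
that $\cE_0$ consists of the multiples of $h_0$. In both cases the class
in question is $\{A:P_0\1_Ah_0=0\}$, which contains $\{1,2\}$ and
$\{2,3\}$ but not $\{2\}$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

\textsc{Bahadur, R.R.} (1957). On unbiased estimates of uniformly
minimum variance. \emph{Sankhy\=a} \textbf{18}, 211--224.

\textsc{Basu, D.} (1955). On statistics independent of a complete
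sufficient statistic. \emph{Sankhy\=a} \textbf{15}, 377--380.

\textsc{Bondesson, L.} (1983). On uniformly minimum variance unbiased
estimation when no complete sufficient statistics exist.
\emph{Metrika} \textbf{30}, 49--54.

\textsc{Kagan, A.M.} and \textsc{Malinovsky, Y.} (2015). On the
structure of UMVUEs. arXiv:1507.02769.

\textsc{Kagan, A.M., Malinovsky, Y.}, and \textsc{Mattner, L.} (2015).
Partially complete sufficient statistics are jointly complete.
\emph{Theory Probab.\ Appl.} \textbf{59}, 359--374. arXiv:1307.3654.

\textsc{Landers, D.} and \textsc{Rogge, L.} (1976). A note on
completeness. \emph{Scand.\ J.\ Statist.} \textbf{3}, 139.

\textsc{Lehmann, E.L.} and \textsc{Scheff\'e, H.} (1950). Completeness,
similar regions, and unbiased estimation.~I. \emph{Sankhy\=a}
\textbf{10}, 305--340.

\textsc{Pinelis, I.} (2015). A characterization of best unbiased
estimators. arXiv:1508.07636.

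\textsc{Rao, C.R.} (1952). Some theorems on minimum variance estimation.
\emph{Sankhy\=a} \textbf{12}, 27--42.

\textsc{Schmetterer, L.} and \textsc{Strasser, H.} (1974). Zur Theorie
der erwartungstreuen Sch\"atzungen. \emph{Anz.\ \"Osterreich.\ Akad.\
Wiss.\ Math.-Naturwiss.\ Kl.}, no.~6, 59--66.

\endgroup

\end{document}
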